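\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\airr}{\operatorname{a.\!irr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{irem}[ithm]{Remark}

\title{Abelian Varieties and Low Degree Points on Curves in Surfaces}
\author{Claude}
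\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth curve on a smooth projective surface $S$. For $S$ regular and $C$ ample, Smith and Vogt showed that $W_eC$ contains no positive-dimensional abelian variety when $e<C^2/9$. They deduced that, over a number field, $C$ has finitely many points of degree less than $\min(\gon C,C^2/9)$. We prove that an abelian variety in $W_eC$ of dimension $h$ modulo $\Pic^0S$ forces $e\geq (h/(2h+1))^2C^2$. This needs no hypothesis on $S$ or $C$, and it is sharp for every $h$. It raises the arithmetic bound to $4C^2/25$ when $S$ is regular and the Jacobian contains no elliptic curve of positive rank, and towards $C^2/4$ as larger factors are excluded. On an arbitrary surface, we also find the source of the first infinite family of points on $C$ whenever its degree is at most $C^2/7$.
\end{abstract}

\maketitle

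\section{Introduction}

Let $k$ be a number field, and let $C/k$ be a \defi{nice} curve, meaning that it is smooth, projective and geometrically integral. Following Smith and Vogt \cite{SV}, we write $\airr_k(C)$ for the \defi{arithmetic degree of irrationality} of $C$: the least $e$ for which $C$ has infinitely many closed points of degree at most $e$. Pulling back rational points from $\pp^1$ shows that it is at most the \defi{gonality} $\gon_k(C)$, the least degree of a nonconstant map $C\to\pp^1_k$.

The gap between these invariants is governed by the locus $W_eC\subseteq\Pic^eC$ of effective divisor classes. Call a translate $A$ of an abelian subvariety $A^0\subseteq\Jac_C$ an \defi{abelian translate}. If $e=\airr_k(C)<\gon_k(C)$, then $W_eC$ contains an abelian translate of positive dimension, by Faltings' theorem \cite{Fa}. A map of degree $e$ to an elliptic curve produces one. For $e\leq3$, maps to curves of genus at most one explain, over $\overline{k}$, the existence of infinitely many points of degree $e$ \cite{HS,AH}. Abramovich and Harris conjectured that this is so for all $e$, but Debarre and Fahlaoui \cite{DF} found counterexamples for every $e\geq4$. Thus abelian translates in $W_eC$ need not come from maps to other curves. Kadets and Vogt \cite{KV} have carried the geometric classification as far as $e=5$.

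More can be said when $C$ lies on a surface $S$. Extending the work of Debarre and Klassen \cite{DK} on plane curves, Smith and Vogt \cite[Theorems 2 and 2.9]{SV} proved that if $h^1(S,\O_S)=0$ and $C$ is ample, then $W_eC$ contains no positive-dimensional abelian translate for $e<C^2/9$, and hence that
\begin{equation}\label{eq:SV}
\airr_k(C)\geq\min\left(\gon_k(C),\frac{C^2}{9}\right).
\end{equation}
Granot \cite{Gr} used this to describe low degree points on possibly singular curves in toric surfaces, gaining a lower order term for plane curves. Canale et al.\ \cite{Ca} studied singular plane curves, and observed that $C$ need only be big and nef. In these refinements the leading constant is still $1/9$.

We find the exact threshold for abelian translates of each dimension, on every surface. Throughout, $P\subseteq\Jac_C$ is the image of the restriction map $\Pic^0S\to\Jac_C$, and
\[
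c_h:=\left(\frac{h}{2h+1}\right)^2,\qquad\text{so that}\qquad c_1=\frac19,\quad c_2=\frac4{25},\quad c_3=\frac9{49},\quad\lim_{h\to\infty}c_h=\frac14 .
\]

\begin{ithm}\label{main_geometric}
Let $C$ be a nice curve on a nice surface $S$ over $\cc$. Let $A\subseteq W_eC$ be an abelian translate, and let $h$ be the dimension of the image of $A^0$ in $\Jac_C/P$. Then
\[
e\geq c_h\,C^2 .
\]
For every $h\geq1$, equality is attained by smooth plane curves of every degree divisible by $2h+1$.
\end{ithm}

If $h^1(S,\O_S)=0$, then $h=\dim A$, and the case $h=1$ is the geometric theorem of Smith and Vogt. At the other extreme, take $A=\Pic^gC$, where $g\geq1$ is the genus of $C$. We get $C^2\leq4g+4+1/g$, which is Hartshorne's bound \cite{Ha} for regular surfaces, including its exceptional value $9$ in genus one.

Theorem \ref{main_geometric} gives arithmetic information in the whole range $e<C^2/4$.

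\begin{ithm}\label{main_arithmetic}
Let $C$ be a nice curve on a nice surface $S$ over $k$, and suppose that $(\Pic^0S)(k)$ is finite, as is the case when $h^1(S,\O_S)=0$. Let $h\geq1$.
\begin{enumerate}
\item If $e<c_hC^2$, then the Zariski closure of $(W_eC)(k)$ has dimension less than $h$. For every $h$, the constant $c_h$ is the largest for which this holds over all number fields.
\item Suppose that $\Jac_C$ has no abelian subvariety over $k$ of positive rank and dimension less than $h$. Then $(W_eC)(k)$ is finite for $e<c_hC^2$, and
\[
\airr_k(C)\geq\min\left(\gon_k(C),\ c_h\,C^2\right).
\]
\end{enumerate}
\end{ithm}

For $h=1$ the condition in (2) is empty, and we recover \eqref{eq:SV} under weaker hypotheses. For $h=2$, we see that $1/9$ can be replaced by $4/25$ unless $\Jac_C$ contains an elliptic curve of positive rank. The next theorem allows such elliptic curves, and assumes nothing about $S$.

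\begin{ithm}\label{main_seven}
Let $C$ be a nice curve on a nice surface $S$ over $k$, and let $e=\airr_k(C)$. Suppose that $e<\gon_k(C)$ and $e\leq C^2/7$. Then, with finitely many exceptions, each closed point of degree $e$ on $C$ is either
\begin{enumerate}
\item[(a)] a fiber of one of finitely many maps of degree $e$ from $C$ to elliptic curves of positive rank over $k$, or
\item[(b)] equal to $D|_C-R$, where $D$ is an effective divisor on $S$ not containing $C$, and $R$ is one of the finitely many effective divisors on $C/k$ of degree less than $e$.
\end{enumerate}
If $(\Pic^0S)(k)$ is finite, then alternative \textup{(b)} can be omitted.
\end{ithm}

So on a regular surface the prediction of Abramovich and Harris is correct, already over $k$, for degrees up to $C^2/7$. Here is an explicit consequence.

\begin{icor}\label{main_cor}
Let $C/k$ be a nice curve. Suppose either that $C\in|\O_S(\alpha)|$, where $\O_S(1)$ is very ample on a nice surface $S$ with $(\Pic^0S)(k)$ finite, or that $C\subset\pp^n_k$ is a complete intersection of type $\alpha=d_1\leq\dots\leq d_{n-1}$.
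\begin{enumerate}
\item If $\alpha\geq7$, then $\airr_k(C)$ is the least degree of a nonconstant map from $C$ to $\pp^1_k$ or to an elliptic curve of positive rank over $k$.
\item If $\Jac_C$ has no abelian subvariety over $k$ of positive rank and dimension less than $h$, and if $\alpha\geq(2+1/h)^2$, then $\airr_k(C)=\gon_k(C)$.
\end{enumerate}
\end{icor}

Part (2) applies to $\alpha\geq9,7,6,5$ when $h=1,2,3,5$ respectively. For comparison, \cite{SV} treats complete intersections with $9\leq d_1<d_2$.

\begin{irem}
Since $C$ is not assumed to be ample, the three theorems apply to the normalization of any geometrically integral curve on $S$, by passing to an embedded resolution. The effect is to replace $C^2$ by $C^2-\sum m_i^2$, where the $m_i$ are the multiplicities of the geometric singular points, including infinitely near ones.

Theorem \ref{main_geometric} and Theorem \ref{main_arithmetic}(1) are optimal. We do not know the best constant in Theorem \ref{main_seven}. Nor do we know it in the bound for $\airr_k(C)$ in Theorem \ref{main_arithmetic}(2) when $h\geq2$, because our extremal curves then have gonality at most $c_hC^2$.
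\end{irem}

The argument of \cite{SV} starts from the observation \cite{AH,Fr} that the classes in $A+A$ move in pencils. It applies Bogomolov's inequality to the rank two bundle of such a pencil, following Reider \cite{Re} and Lazarsfeld \cite{La}. We instead differentiate the divisors parameterized by $A$ twice. This gives a symmetric $h\times h$ matrix of rational functions on $C$, analogous to the Weierstrass $\wp$-function, and the graph of this matrix defines a symplectic bundle of rank $2h$ on $S$. If $e<c_hC^2$, a suitable destabilizing subsheaf produces a curve on $S$ through the general divisor of $A$, whose residual intersection with $C$ has degree less than $e$. We conclude by descent on $e$, as in \cite{DK,SV}. The choice of the subsheaf is modeled on wall computations for ideal sheaves in Bridgeland stability \cite{AB,ABCH}, although only slope stability is used.

\section{Abelian Varieties in \texorpdfstring{$W_eC$}{WeC}}

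This section contains the geometry. We first study self-dual bundles on a surface, then construct one from an abelian translate, and combine the two to prove Theorem \ref{main_geometric}. The last subsection prepares the proof of Theorem \ref{main_seven}.

Unless a field is specified, $C\subset S$ is a nice curve on a nice surface over a field that admits an embedding in $\cc$. This includes number fields and function fields of complex varieties. Our results are trivial when $C^2\leq0$, so \emph{we assume that $C^2>0$}. Then $C$ is nef. In particular, an effective divisor $D$ with $C\cdot D<C^2$ does not contain $C$. Effective divisors are allowed to be zero. The letter $\Gamma$ always denotes a finite subscheme of $S$, possibly empty, so every nonzero ideal sheaf on $S$ is uniquely of the form $\I_\Gamma(-D)$ with $D$ effective.

\subsection{Self-dual bundles and base loci}

We normalize the slope of a nonzero torsion-free sheaf $G$ on $S$ as
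\[
\mu(G):=\frac{c_1(G)\cdot C}{\rk(G)\,C^2}.
\]
Harder--Narasimhan filtrations exist for this slope, and a semistable sheaf $G$ satisfies Bogomolov's inequality $2\ch_2(G)\leq c_1(G)^2/\rk(G)$. For nef polarizations over $\cc$, see \cite[\S\S2 and 5]{GKP}; the filtration descends to the ground field by uniqueness.

By \defi{the slopes} of a torsion-free sheaf $G$ of rank $r$ we mean the slopes $\mu_1\geq\dots\geq\mu_r$ of its Harder--Narasimhan factors, each repeated according to its rank. The slopes of a subsheaf are at most $\mu_1$, and those of a torsion-free quotient are at least $\mu_r$. Applying Bogomolov's inequality and the Hodge index theorem to each factor gives
\begin{equation}\label{eq:bog}
2\ch_2(G)\leq C^2\sum_{i=1}^r\mu_i^2 .
\end{equation}
We will also use the standard fact that if $M$ is a vector bundle on $C$, then the kernel $F$ of a surjection $\O_S^{\oplus n}\to M$ is locally free, with
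\begin{equation}\label{eq:chern}
\det F=\O_S(-\rk(M)\,C),\qquad 2\ch_2(F)=\rk(M)\,C^2-2\deg M .
\end{equation}

\begin{prop}\label{selfdual}
Let $0<b<1/2$ and $\lambda=b(1-b)$. Let $F$ be a vector bundle of rank $2h>0$ on $S$ with
\[
F\cong F^\vee(-C)\qquad\text{and}\qquad 2\ch_2(F)=h(1-2\lambda)\,C^2 .
\]
Then $F$ has a nonzero locally free subsheaf $G$, of rank at most $h$, with the following property. Whenever $G$ surjects onto a sheaf $\I_\Gamma(-D)$ with $D$ effective, we have
\[
C\cdot D\leq b\,C^2\qquad\text{and}\qquad\deg\Gamma\leq\max(b^2,\lambda/2)\,C^2 .
\]
\end{prop}

\begin{proof}
Consider the function
\[
\ell(G):=\frac{2\ch_2(G)+c_1(G)\cdot C}{C^2}+\lambda\rk(G),
\]
which is additive in exact sequences. Since $c_1(F)$ is numerically equivalent to $-hC$, we have $\ell(F)=0$. If $G$ is torsion-free with slopes $\mu_i$, then \eqref{eq:bog} becomes
\begin{equation}\label{eq:ell}
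\ell(G)\leq\sum_i(\mu_i+b)(\mu_i+1-b).
\end{equation}
Moreover, $G^{\vee\vee}$ is locally free and $G^{\vee\vee}/G$ has finite length, so a direct computation gives
\begin{equation}\label{eq:dual}
\ell(G)\leq\ell(G^{\vee\vee})=\ell(G^\vee(-C)),
\end{equation}
with equality only if $G$ is locally free. Write $G^+$ for the step of the Harder--Narasimhan filtration of $G$ that collects the slopes greater than $-1/2$.

\smallskip
\emph{Choice of $G$.} Let $F^-$ be the quotient of $F$ that collects the slopes less than $-1/2$. Let $F^0$ be the factor of slope $-1/2$, which may be zero. The operation $G\mapsto G^\vee(-C)$ sends a slope $\mu$ to $-1-\mu$. Thus the self-duality of $F$ gives $F^+\cong(F^-)^\vee(-C)$, and in particular $\rk F^+\leq h$. By \eqref{eq:ell} and \eqref{eq:dual},
\[
0=\ell(F^+)+\ell(F^0)+\ell(F^-)\leq2\ell(F^+)-(1/2-b)^2\rk F^0 .
\]
Hence $\ell(F^+)\geq0$. Also $F^+\neq0$, since otherwise $F^0=F$.

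Consider all nonzero subsheaves $G\subseteq F$ with $G=G^+$. They lie in $F^+$, and their slopes are bounded. So the values of $\ell$ on them form a discrete set that is bounded above. Choose $G$ among them with $\ell(G)$ maximal. Then $\ell(G)\geq0$, and $G$ is locally free by \eqref{eq:dual}. By maximality,
\begin{equation}\label{eq:max}
\ell(G/N^+)\geq0\qquad\text{for every subsheaf }N\subseteq G .
\end{equation}
In particular, the last Harder--Narasimhan factor of $G$ has $\ell\geq0$. Its slope $\mu$ exceeds $-1/2$, so $\mu+1-b>0$, and \eqref{eq:ell} forces $\mu\geq-b$. Thus all slopes of $G$ are at least $-b$.

\smallskip
\emph{Rank one quotients of $G$.} Let $N$ be the kernel of a surjection $G\to\I_\Gamma(-D)$ with $D$ effective, and put $x=C\cdot D/C^2\geq0$. We have an exact sequence of torsion-free sheaves
\[
0\to N/N^+\to G/N^+\to\I_\Gamma(-D)\to0 .
\]
The slopes of $N/N^+$ are at most $-1/2$, so we may write them as $-b-u_i$ with $u_i>0$. Put $u=\sum u_i\geq0$. The inequality $\mu(G/N^+)\geq-b$ says exactly that
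\[
x+u\leq b .
\]
This proves the bound on $C\cdot D$. By \eqref{eq:ell}, and by convexity on the interval $0\leq u\leq b$,
\[
\ell(N/N^+)\leq\sum_iu_i(u_i+2b-1)\leq u(u+2b-1)\leq\max(0,\,3b^2-b).
\]
By the Hodge index theorem,
\[
\ell(\I_\Gamma(-D))\leq x^2-x+\lambda-\frac{2\deg\Gamma}{C^2}\leq\lambda-\frac{2\deg\Gamma}{C^2}.
\]
The sum of the left sides of these two displays is nonnegative by \eqref{eq:max}. Therefore
\[
\frac{2\deg\Gamma}{C^2}\leq\lambda+\max(0,\,3b^2-b)=\max(\lambda,2b^2).\qedhere
\]
\end{proof}

The proposition controls the zeros of a single map $G\to\O_S$. We will need the common zeros of several. The \defi{base ideal} of a map $\phi\colon G\to\O_S^{\oplus n}$ is the sum of the images of its $n$ coordinates.

\begin{lem}\label{baselocus}
Let $G$ be a vector bundle on $S$ and let $e\geq1$. Suppose that
\begin{equation}\label{eq:star}
\deg\Gamma<e\quad\text{and}\quad(C\cdot D)^2<e\,C^2\qquad\text{whenever $G\twoheadrightarrow\I_\Gamma(-D)$ with $D$ effective.}
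\end{equation}
Let $\phi\colon G\to\O_S^{\oplus n}$ be a nonzero map with base ideal $\I_\Gamma(-D)$. Then every closed point of $\Gamma$ has degree less than $e$. If $\phi$ is injective, then $\deg\Gamma<e$.
\end{lem}

\begin{proof}
First suppose that $\phi$ has generic rank at least $2$. The induced map $\psi\colon G(D)\to\O_S^{\oplus n}$ has rank at least $2$ outside a curve, and is nonzero outside a finite set. So the locus
\[
\{(p,v)\in S\times\mathbb{A}^n: v\cdot\psi(p)=0\}
\]
has dimension at most $n$, and a general linear combination of the coordinates of $\psi$ has finitely many zeros. The same combination of the coordinates of $\phi$ has image $\I_{\Gamma'}(-D)$ with $\Gamma\subseteq\Gamma'$. Hence $\deg\Gamma<e$.

Now suppose that $\phi$ has generic rank $1$. A nonzero coordinate identifies its image with an ideal $\I_{\Gamma_1}(-D_1)$, to which \eqref{eq:star} applies. The inclusion of the image in $\O_S^{\oplus n}$ extends to a map $\O_S(-D_1)\to\O_S^{\oplus n}$. The base ideal of this map is $\I_{\Gamma_2}(-D)$, where $\I_\Gamma=\I_{\Gamma_1}\I_{\Gamma_2}$. Thus $\Gamma_2$ is the base scheme of a linear system in $|D_1-D|$ without fixed curves. Intersecting two general members gives
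\[
\deg\Gamma_2\leq(D_1-D)^2\leq\frac{(C\cdot(D_1-D))^2}{C^2}\leq\frac{(C\cdot D_1)^2}{C^2}<e .
\]
Every closed point of $\Gamma$ lies in $\Gamma_1$ or $\Gamma_2$, and so has degree less than $e$. If $\phi$ is injective, then $G$ is a line bundle, so $\Gamma_1$ is empty and $\Gamma=\Gamma_2$.
\end{proof}

\subsection{The symplectic bundle of an abelian translate}

Let $C\subset S$ be defined over $\cc$, and let $A\subseteq W_eC$ be an abelian translate of dimension $h\geq1$, with function field $K$. Since $C_K$ has a rational point, the generic point of $A$ is the class of an effective divisor $Z$ of degree $e$ on $C_K$. When working on $S_K$, we continue to write $C$ for $C_K$.

\begin{prop}\label{symplectic}
Suppose that $Z$ is a single closed point of $C_K$, with multiplicity one. Then there is a symmetric $h\times h$ matrix $\wp$ of rational functions on $C_K$, regular away from $Z$, for which the sheaf
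\[
F:=\left\{(f,g)\in\O_{S_K}^{\oplus h}\oplus\O_{S_K}^{\oplus h}\ :\ g|_C=\wp\cdot f|_C\right\}
\]
has the following properties.
\begin{enumerate}
\item The quotient $\O_{S_K}^{\oplus2h}/F$ is a vector bundle on $C_K$ of rank $h$ and degree $(h+1)e$.
\item If $(f,g)$ is a local section of $F$, then $f$ vanishes on $Z$.
\item $F$ is locally free and $F\cong F^\vee(-C)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal Z\subset C\times A$ be the closure of $Z$. It is a prime divisor, and its fiber $Z_a$ over a general $a\in A$ has class $a$. Consequently $\mathcal Z$ is not invariant under translation by any nonzero abelian subvariety of $A^0$. In particular, it dominates $C$.

Let $\partial_1,\dots,\partial_h$ be a basis of the invariant vector fields on $A$. These are commuting derivations of $K$, and they extend uniquely to its algebraic extensions. Fix a nonconstant function $t\in\cc(C)$, let $z\in\cc(\mathcal Z)$ be its pullback, and put $z_i=\partial_iz$ and $z_{ij}=\partial_i\partial_jz$. We use the same letters for the values of these functions at each of the $e$ geometric points of $Z$. These points lie over the generic point of $C$, so $t-z$ is a uniformizer at each of them.

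\smallskip
\emph{Step 1: The bordered Hessian}
\[
H=\begin{pmatrix}(z_{ij})&(z_i)\\ (z_j)&0\end{pmatrix}
\]
\emph{is invertible over $\cc(\mathcal Z)$.} The fibers of $\mathcal Z\to C$ are divisors in $A$. Given a nonzero abelian subvariety $B\subseteq A^0$, only finitely many fibers have a $B$-invariant component. Indeed, infinitely many such components would be dense in $\mathcal Z$ and would make $\mathcal Z$ invariant. There are countably many $B$, so a component $\Theta$ of a very general fiber has finite stabilizer. It is therefore ample, and its Gauss map $\Theta\dashrightarrow\pp^{h-1}$ is dominant \cite[\S4.4]{BL}.

At a general point of $\Theta$, the map $\mathcal Z\to A$ is \'etale, $dz\neq0$, and $\Theta$ is a level set of $z$. There the Gauss map is $[z_1:\dots:z_h]$, and its differential is injective. Suppose that $(v,\eta)\in\cc^h\oplus\cc$ is in the kernel of $H$ at such a point. The last row says that $v$ is tangent to $\Theta$. The other rows say that the differential of the Gauss map kills $v$. So $v=0$, and then $\eta=0$.

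\smallskip
\emph{Step 2: Construction of $\wp$.} We look for a function $\wp_{ij}$ that is regular away from $Z$ and has principal part
\[
\frac{z_iz_j}{(t-z)^2}+\frac{z_{ij}}{t-z}\ =\ -\partial_i\partial_j\log(t-z)
\]
at each geometric point of $Z$. These principal parts are defined over $K$. By Serre duality, $\wp_{ij}$ exists in $K(C)$ provided that they have total residue zero against each regular differential $\omega=w\,dt$ on $C/\cc$. Writing $w'=dw/dt$, this total residue is
\[
\sum_{p\in Z(\overline K)}\big(w'(p)\,z_iz_j+w(p)\,z_{ij}\big)=\partial_i\Big(\sum_{p\in Z(\overline K)}w(p)\,z_j\Big).
\]
The sum on the right is the pairing of $\omega$ with the derivative along $\partial_j$ of the Abel--Jacobi map $a\mapsto[Z_a]$. That map is the inclusion of an abelian translate, so the sum is constant and its derivative vanishes. Thus $\wp_{ij}$ exists, and we may choose $\wp_{ji}=\wp_{ij}$.

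\smallskip
\emph{Step 3: Properties of $F$.} Let $\mathcal N\subset\O_{C_K}^{\oplus h}$ be the sheaf of vectors $f$ for which $\wp f$ is regular. At a geometric point $p$ of $Z$, put $\eta=\sum_jz_jf_j'(p)$. The $i$th entry of $\wp f$ has principal part
\[
\frac{z_i\sum_jz_jf_j(p)}{(t-z)^2}+\frac{\sum_jz_{ij}f_j(p)+z_i\eta}{t-z}.
\]
So $\wp f$ is regular at $p$ exactly when $(f(p),\eta)$ is in the kernel of $H$. By Step 1, this means that $f(p)=0$ and $\eta=0$. This proves (2). These are $h+1$ independent conditions at each of $e$ points, so $\deg\mathcal N=-(h+1)e$.

The map $(f,g)\mapsto g|_C-\wp f|_C$ embeds $\O_{S_K}^{\oplus2h}/F$ in $K(C)^{\oplus h}$. So this quotient is a vector bundle of rank $h$ on $C_K$. It is the quotient of $\O_{C_K}^{\oplus2h}$ by the graph of $\wp$ on $\mathcal N$, and hence has degree $(h+1)e$. This proves (1), and shows that $F$ is locally free with determinant $\O(-hC)$.

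Finally, since $\wp$ is symmetric, the standard symplectic form $f\cdot\tilde g-g\cdot\tilde f$ vanishes along $C$ on any two sections $(f,g)$ and $(\tilde f,\tilde g)$ of $F$. It therefore defines an injective map $F\to F^\vee(-C)$. Both sides have determinant $\O(-hC)$, so this map is an isomorphism.
\end{proof}

\subsection{The bound on abelian subvarieties}

\begin{proof}[Proof of the inequality in Theorem \ref{main_geometric}]
Suppose that the inequality fails for $C\subset S$, and take a counterexample $A\subseteq W_eC$ with $e$ minimal. Then $e<c_hC^2$, and so $h\geq1$ and $e\geq1$. By Poincar\'e reducibility, we may shrink $A$ so that $\dim A=h$ and $A^0\cap P$ is finite. Let $K$ and $Z$ be as in the previous subsection.

The class of any divisor $Y$ on $C_K$ is a rational map from $A$ to a component of $\Pic C$. This map is a morphism, and up to translations it is a homomorphism $A^0\to\Jac_C$. Let $\rho_Y\colon A^0\to\Jac_C/P$ be the induced homomorphism, and let $h(Y)$ be the dimension of its image. Then $\rho_Y$ is additive in $Y$, it vanishes when $Y$ is the restriction of a divisor on $S_K$, and $h(Z)=h$. If $Y$ is effective, then the image of $A$ is an abelian translate in $W_{\deg Y}C$. So the minimality of $e$ gives
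\begin{equation}\label{eq:ind}
\deg Y\geq c_{h(Y)}\,C^2\qquad\text{for every effective $Y$ with $\deg Y<e$.}
\end{equation}

\emph{Step 1: $Z$ is a closed point.} Suppose that $Z=Y_1+Y_2$ with $Y_1,Y_2$ effective and nonzero. Then $h\leq h(Y_1)+h(Y_2)$. The sequence $c_n$ is increasing. It is also subadditive, since $c_0=0$ and $c_n/n$ is decreasing for $n\geq1$. So \eqref{eq:ind} gives $e\geq c_hC^2$, a contradiction.

\smallskip
\emph{Step 2: A subsheaf with small base loci.} Let $F\subset\O^{\oplus2h}$ be the bundle on $S_K$ given by Proposition \ref{symplectic}. Put
\[
\eps=\frac{e}{C^2},\qquad\lambda=\frac{h+1}{h}\,\eps<\frac{h(h+1)}{(2h+1)^2}.
\]
We can then write $\lambda=b(1-b)$ with $0<b<h/(2h+1)$, and
\begin{equation}\label{eq:b}
b^2=\lambda\cdot\frac{b}{1-b}<\lambda\cdot\frac{h}{h+1}=\eps .
\end{equation}
By \eqref{eq:chern}, we have $2\ch_2(F)=hC^2-2(h+1)e=h(1-2\lambda)C^2$. Let $G\subseteq F$ be the subsheaf given by Proposition \ref{selfdual}. It satisfies \eqref{eq:star}. Indeed, the bound on $C\cdot D$ follows from \eqref{eq:b}. If $h\geq2$, the bound on $\deg\Gamma$ follows from \eqref{eq:b} and $\lambda/2<\eps$. If $h=1$, then $G$ is a line bundle and $\Gamma$ is empty.

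Let $B$ be the largest effective divisor with $G\subseteq\O(-B)^{\oplus2h}$. Applying Proposition \ref{selfdual} to a nonzero coordinate shows that $C\cdot B\leq bC^2$, so $B$ does not contain $C$. The image of $G(B)$ in $\O^{\oplus2h}/F$ is supported on the finite set $B\cap C$, and hence is zero by Proposition \ref{symplectic}(1). So $G(B)\subseteq F$. A surjection $G(B)\to\I_\Gamma(-D)$ gives a surjection $G\to\I_\Gamma(-D-B)$, so $G(B)$ still satisfies \eqref{eq:star}.

Replace $G$ by $G(B)$. The inclusion $(f,g)\colon G\to\O^{\oplus h}\oplus\O^{\oplus h}$ now vanishes along no curve. By Lemma \ref{baselocus}, its base ideal is $\I_{\Gamma_0}$ with
\begin{equation}\label{eq:gamma0}
\deg\Gamma_0<e .
\end{equation}

\emph{Step 3: The residual divisor.} The restriction $f|_C$ is nonzero, since otherwise $g|_C=\wp f|_C$ would vanish too. So $f$ has base ideal $\I_\Gamma(-D)$, where $D$ does not contain $C$. This ideal vanishes at $Z$ by Proposition \ref{symplectic}(2). But $Z$ is a closed point of degree $e$, so it does not lie in $\Gamma$, by Lemma \ref{baselocus}. Therefore $Z$ lies on $D$, and we may write
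\[
D|_C=mZ+R,
\]
where $m\geq1$ and $R$ is effective and disjoint from $Z$.

The map $f|_C$ vanishes on the subscheme $R$, and $\wp$ is regular along $R$. So $g|_C$ vanishes on $R$ as well. Thus $R\subseteq\Gamma_0$, and $\deg R<e$ by \eqref{eq:gamma0}. On the other hand, $\rho_R=-m\rho_Z$, so $h(R)=h$. Now \eqref{eq:ind} gives $\deg R\geq c_hC^2>e$, a contradiction.
\end{proof}

\subsection{Examples: plane curves attaining the bound}\label{examples}

Fix $h,m\geq1$. The plane curve
\[
C_0:\quad x_0x_2^{2h}=x_1^{2h+1}+x_0^{2h+1}
\]
is smooth of degree $2h+1$. In the chart $x_0=1$, the map $(x_1,x_2)\mapsto(x_1,x_2^h)$ has degree $h$ onto the curve $X$ given by $y^2=x^{2h+1}+1$, which has genus $h$.

Compose the coordinatewise $m$th power map of $\pp^2$ with a general automorphism of $\pp^2$ defined over $\qq$, and let $C$ be the preimage of $C_0$. By Kleiman's transversality theorem, $C$ is a smooth plane curve of degree $m(2h+1)$. It has a map $\pi\colon C\to X$ of degree $hm^2$. Every class in $\Pic^hX$ is effective, so $A=\pi^*\Pic^hX$ is an abelian translate of dimension $h$ in $W_eC$, where
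\[
e=h^2m^2=c_h\,C^2 .
\]
This completes the proof of Theorem \ref{main_geometric}.

\subsection{Nets and points of low degree}

The next proposition is the source of the constant $7$. It is a rank three version of the analysis of pencils in \cite{SV}. Here $k$ denotes the ground field, and all divisors are defined over $k$.

\begin{prop}\label{nets}
Suppose that $1\leq e<\gon_k(C)$ and $e\leq C^2/7$. Let $M$ be a basepoint-free line bundle of degree $2e$ on $C$ with $h^0(M)\geq3$. Then $M\cong\O_S(D)|_C\otimes\O_C(-R)$ for a nef divisor $D$ on $S$ and an effective divisor $R$ on $C$ with $\deg R<e$.
\end{prop}

\begin{proof}
Suppose that no such $D$ and $R$ exist, and put $\eps=e/C^2$. Choose three independent sections that generate $M$, and let $F$ be the kernel of $\O_S^{\oplus3}\to M$. Then $H^0(F)=0$. Write the slopes of $F$ as $-x_i$, with $0\leq x_1\leq x_2\leq x_3$. By \eqref{eq:bog} and \eqref{eq:chern},
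\begin{equation}\label{eq:net}
x_1+x_2+x_3=1,\qquad x_1^2+x_2^2+x_3^2\geq1-4\eps .
\end{equation}
If $x_i<x_{i+1}$, let $F_i$ be the step of rank $i$ in the Harder--Narasimhan filtration of $F$. It is saturated in $\O_S^{\oplus3}$. Otherwise its saturation would be an extension of a nonzero subsheaf of $M$ by $F_i$, and would have positive slope.

We claim that $x_1+x_2\geq3\eps$. If $x_2=x_3$, then $x_1+x_2\geq1/2$ and this is clear. Otherwise $\O_S^{\oplus3}/F_2\cong\I_\Gamma(D)$, where $C\cdot D=(x_1+x_2)C^2$. This sheaf is globally generated, so $D$ is nef. It surjects onto $M$, so $M\cong\O_S(D)|_C\otimes\O_C(-R)$ with $R=\Gamma\cap C$. By assumption $\deg R\geq e$, and thus $C\cdot D\geq3e$.

Next we claim that $x_1>\eps$. If $x_1=x_2$, this follows from the first claim. Otherwise $F_1\cong\O_S(-L)$, and its inclusion in $\O_S^{\oplus3}$ is given by three sections of $\O_S(L)$ that vanish on no common curve. They are not all proportional, because $H^0(F)=0$. Since $C\cdot L<C^2$, restriction of sections of $\O_S(L)$ to $C$ is injective. So $x_1C^2=C\cdot L\geq\gon_k(C)>e$.

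Put $(y_1,y_2,y_3)=(\eps,2\eps,1-3\eps)$. The two claims say that $x_3\leq y_3$ and $x_1>y_1$. Since $\sum x_i=\sum y_i$ and the two triples are distinct,
\[
\sum y_i^2-\sum x_i^2>2\sum x_i(y_i-x_i)=2(x_2-x_1)(x_1-y_1)+2(x_3-x_2)(y_3-x_3)\geq0 .
\]
With \eqref{eq:net}, this gives $1-4\eps<1-6\eps+14\eps^2$. Hence $\eps>1/7$, a contradiction.
\end{proof}

Points that move in the direction of $\Pic^0S$ are handled by Reider's argument \cite{Re}.

\begin{lem}\label{reider}
Let $Z$ be a closed point of $C$ of degree $e<C^2/4$ with $h^0(\O_C(Z))=1$. Suppose that $[Z]+B\subseteq W_eC$ for a nonzero abelian subvariety $B\subseteq P$. Then $Z=D|_C-R$, where $D$ is an effective divisor on $S$ not containing $C$, and $R$ is effective with $\deg R<e$.
\end{lem}

\begin{proof}
Since $h^0(\O_C(Z))=1$, the tangent space to $W_eC$ at $[Z]$ is the image of $H^0(\O_Z(Z))$ in $H^1(\O_C)$. It contains the tangent space to $B$, which comes from $H^1(\O_S)$. So the composition
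\[
H^0(\O_Z(Z))\to H^1(\O_C)\to H^2(\O_S(-C))
\]
is not injective. Dually, the restriction $H^0(\omega_S(C))\to H^0(\omega_S(C)|_Z)$ is not surjective. By Serre duality again, some class in $\Ext^1(\I_Z,\O_S(-C))$ has nonzero image in $\Ext^2(\O_Z,\O_S(-C))$. The latter is one-dimensional over the residue field of $Z$, so this image generates it. The corresponding extension
\[
0\to\O_S(-C)\to F\to\I_Z\to0
\]
is therefore locally free. It has $c_1(F)=-C$ and $c_2(F)=e<C^2/4$, so it is unstable.

Its maximal destabilizing subsheaf is a line bundle $\O_S(-D)$ with $C\cdot D<C^2/2$ and $D\cdot(C-D)\leq e$. This line bundle has no nonzero map to $\O_S(-C)$, so it injects into $\I_Z$. We may thus take $D$ to be effective, containing $Z$ but not $C$. The Hodge index theorem gives $D^2<C\cdot D/2$. Hence $C\cdot D<2D\cdot(C-D)\leq2e$, as required.
\end{proof}

\section{Number-Theoretic Consequences}

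From now on $k$ is a number field, with a fixed embedding in $\cc$. We use Faltings' theorem in the following form.

\begin{thm}[Faltings \cite{Fa}]\label{faltings}
The Zariski closure of $(W_eC)(k)$ is a finite union of abelian translates $A$, each defined over $k$ and with $A(k)$ dense in $A$.
\end{thm}

\begin{lem}\label{transverse}
Let $A$ be one of these translates. If $(\Pic^0S)(k)$ is finite, then $A^0\cap P$ is finite.
\end{lem}

\begin{proof}
Let $B$ be the identity component of $A^0\cap P$. By Poincar\'e reducibility, $B$ is a quotient of $A^0$, so $B(k)$ is dense in $B$. It is also isogenous over $k$ to an abelian subvariety of $\Pic^0S$, so $B(k)$ is finite. Thus $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_arithmetic}]
Let $e<c_hC^2$, and let $A$ be one of the translates in Theorem \ref{faltings}. By Lemma \ref{transverse} and Theorem \ref{main_geometric}, we have $e\geq c_{\dim A}C^2$. So $\dim A<h$, which is the first assertion of (1). For the second, take the curves $\pi\colon C\to X$ of Section \ref{examples}, over a number field $k$ large enough that $(\Pic^hX)(k)$ is Zariski dense. Then the closure of $(W_eC)(k)$ has dimension at least $h$ for $e=c_hC^2$.

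In the situation of (2), the group $A^0(k)$ is both finite and dense in $A^0$, so each $A$ is a point. Hence $(W_eC)(k)$ is finite. If also $e<\gon_k(C)$, then distinct effective divisors of degree $e$ on $C/k$ have distinct classes. So there are only finitely many closed points of degree $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_seven}]
Since $e=\airr_k(C)$, the set $\mathcal R$ of effective divisors on $C/k$ of degree less than $e$ is finite. So all but finitely many effective divisors of degree $e$ are closed points. Each such divisor has $h^0=1$, because $e<\gon_k(C)$. It therefore suffices to treat the closed points whose classes lie in one positive-dimensional translate $A$ from Theorem \ref{faltings}. We may assume that there is at least one.

If $A^0\cap P$ is infinite, then all of these points are of type (b), by Lemma \ref{reider}. By Lemma \ref{transverse}, this case does not arise when $(\Pic^0S)(k)$ is finite.

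Suppose that $A^0\cap P$ is finite. Since $1/7<c_2$, Theorem \ref{main_geometric} shows that $A$ is a curve, and hence an elliptic curve of positive rank. A general class in $A$ has $h^0=1$. So there is a $k$-morphism $a\mapsto Z_a$ from $A$ to the $e$th symmetric power of $C$ with $[Z_a]=a$. For all but finitely many $a\in A(k)$, the divisors $Z_a$ are distinct closed points. Therefore a general $Z_a$ is reduced, and each geometric point of $C$ lies in only finitely many $Z_a$. For $M\in A+A\subseteq\Pic^{2e}C$, the system $|M|$ contains $Z_a+Z_{M-a}$ for all $a\in A$, and so it is basepoint-free.

We claim that $h^0(M)=2$ for some $M\in A+A$. If not, Proposition \ref{nets} applies to $\O_C(2Z_a)$ for every $a\in A(k)$. It gives $2Z_a\sim D|_C-R$, where $R\in\mathcal R$ and $D$ is nef with $C\cdot D<3e$. By the Hodge index theorem, such divisors $D$ lie in finitely many numerical classes, and hence in finitely many translates of $\Pic^0S$. So the classes $2a$, for $a\in A(k)$, lie in finitely many translates of $P$. This is impossible, as $A(k)$ is infinite and $A^0\cap P$ is finite.

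By semicontinuity, $|M|$ is a basepoint-free pencil for general $M\in A+A$. This forces $C$ to cover $A$, as shown by Kadets and Vogt \cite[\S3]{KV}; here is a direct argument. Suppose that $Z_a$ and $Z_{a'}$ share a geometric point. Then $Z_a+Z_{M-a}$ and $Z_{a'}+Z_{M-a'}$ are members of a basepoint-free pencil with a common point, so they are equal. For general $M$, the divisor $Z_{M-a'}$ is disjoint from $Z_a$. Hence $Z_a=Z_{a'}$ and $a=a'$. The universal divisor in $C\times A$ is thus reduced and maps bijectively to $C$. It is therefore the graph of a $k$-morphism $C\to A$ of degree $e$, whose fibers are the divisors $Z_a$. So the points with class in $A$ are of type (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{main_cor}]
We first reduce the case of a complete intersection to the other one. Intersect general hypersurfaces containing $C$ of degrees $d_{n-1},d_{n-2},\dots,d_2$, in this order. At each stage, $C$ is cut out on the variety obtained so far by the remaining equations, whose degrees are at most the next degree. So the next intersection is smooth away from $C$ by Bertini's theorem. It is smooth along $C$ because $C$ is a smooth complete intersection in it. We obtain a nice complete intersection surface $S/k$, which has $h^1(S,\O_S)=0$, with $C\in|\O_S(d_1)|$.

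Now let $C\in|\O_S(\alpha)|$. A linear projection gives
\[
\airr_k(C)\leq\gon_k(C)\leq\deg\O_C(1)=C^2/\alpha .
\]
Any nonconstant map from $C$ to $\pp^1_k$ or to an elliptic curve of positive rank has degree at least $\airr_k(C)$. If $\alpha\geq7$, then either $\gon_k(C)=\airr_k(C)$, or Theorem \ref{main_seven} provides a map of degree $\airr_k(C)$ to an elliptic curve of positive rank. This proves (1). If $\alpha\geq(2+1/h)^2=1/c_h$, then $\gon_k(C)\leq c_hC^2$, and (2) follows from Theorem \ref{main_arithmetic}(2).
\end{proof}

\end{document}
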